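\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Einstein locally conformal calibrated $G_2$-structures]{An elementary approach to Einstein locally conformal calibrated $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{teo}[remark]{Theorem}
\newtheorem{prop}[remark]{Proposition}
\newtheorem{corol}[remark]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\tu}{\tau_1}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fino and Raffero that an Einstein locally conformal calibrated $G_2$-structure on a compact manifold has non-positive scalar curvature. It consists in evaluating Bryant's formula for the scalar curvature at one point of the universal covering, and it needs neither Hodge theory nor the Yamabe constant. We also obtain their classification of nilpotent Lie algebras with a coupled $\SU(3)$-structure by solving the structure equations directly, without any list of Lie algebras.
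\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on a 7-manifold $M$ is given by a positive 3-form $\f$, which determines a Riemannian metric $g_\f$. It is called {\it calibrated} if $d\f=0$, {\it locally conformal calibrated} if $d\f=3\tu\W\f$ for some 1-form $\tu$, and {\it Einstein} if $g_\f$ is an Einstein metric.

Bryant \cite{Br} computed the scalar curvature of $g_\f$ from the torsion of $\f$ and deduced that it is non-positive in the calibrated case. By \cite{Br,CI}, Einstein calibrated structures on compact manifolds are even parallel. The locally conformal class is larger, and it contains compact examples of positive scalar curvature, such as $S^6\times S^1$ \cite{IPP}. The main result of Fino and Raffero in \cite{FR} is that no such example is Einstein.

Their proof, the only one we know of, first shows that $\tu$ is exact by means of the Hodge theorem and Bochner's vanishing theorem. It then rescales $\f$ to a calibrated structure and reaches a contradiction through two results on the conformal Yamabe constant: the characterization of its sign, and an upper bound for metrics of non-positive scalar curvature.

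In Section \ref{sectcompact}, we keep from \cite{FR} the idea of looking for a primitive of $\tu$, but we take the primitive on the universal covering, where its existence is automatic. By Myers' theorem it has a minimum, and at that point the scalar curvature is non-positive. Thus, no conformal change, integration or elliptic theory is involved. Testing the sign of the scalar curvature at an extremum is a classical device in conformal geometry (see for instance \cite{KW}); our observation is that it suffices here. As in \cite{FR}, the local input is Bryant's formula. For completeness, Remark \ref{remspin} contains an independent proof of the part of it that we use.

In the last section, we simplify the other theorem of \cite{FR}, which determines the nilpotent Lie algebras with a coupled $\SU(3)$-structure and those for which the metric can be a nilsoliton. The original proof computes a quartic invariant on each of the 24 Lie algebras in Conti's classification \cite{Conti} and then solves two systems of polynomial equations. We derive instead a normal form depending on one parameter, from which both statements can be read off. The reduction along a central direction was used for symplectic half-flat structures by Conti and Tomassini \cite{CT}. The contraction of an exact non-degenerate 3-form with central vectors appears in the work of Freibert and Salamon \cite{FS}, who extended the list of \cite{FR} to half-flat structures with exact 3-form.

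\section{Preliminaries on $G_2$ and $\SU(3)$-structures}

The torsion forms of a $G_2$-structure $\f$ on $M$ are the unique forms $\tau_0\in\Lambda^0(M)$, $\tu\in\Lambda^1(M)$, $\tau_2\in\Lambda^2_{14}(M)$, $\tau_3\in\Lambda^3_{27}(M)$ satisfying
$$
d\f=\tau_0*\f+3\tu\W\f+*\tau_3,\qquad d*\f=4\tu\W*\f+\tau_2\W\f .
$$
By \cite[(4.28)]{Br}, every $G_2$-structure satisfies the pointwise identity
$$
\Scal(g_\f)=12\,\delta\tu+\frac{21}{8}\tau_0^2+30|\tu|^2-\frac12|\tau_2|^2-\frac12|\tau_3|^2,
$$
where $\delta\tu=-{\rm tr}(\nabla\tu)$ and $\nabla$ is the Levi-Civita connection.

Let $\f$ be locally conformal calibrated, that is, $\tau_0=0$ and $\tau_3=0$. Then
\begin{equation}\label{zeros}
\Scal(g_\f)\leq 12\,\delta\tu\qquad\mbox{at every zero of }\tu .
\end{equation}
Moreover, $0=d(d\f)=3\,d\tu\W\f$. Since the wedge product with $\f$ is injective on 2-forms \cite[Section 2]{Br}, we have $d\tu=0$.

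The remaining notions are needed only in Section \ref{sectnil}. An $\SU(3)$-structure on a six-dimensional Lie algebra $\n$ is a pair $(\omega,\sigma)\in\Lambda^2(\n^*)\times\Lambda^3(\n^*)$ which can be written as
\begin{equation}\label{adapted}
\omega=\alpha+e^{56},\qquad \sigma=\beta\W e^5-\gamma\W e^6,
\end{equation}
where
$$
\alpha=e^{12}+e^{34},\qquad \beta=e^{13}-e^{24},\qquad \gamma=e^{14}+e^{23},
$$
$e^{ij}=e^i\W e^j$, and $(e^1,\ldots,e^6)$ is dual to some basis $(e_1,\ldots,e_6)$ of $\n$. Such a basis is called {\it adapted}, and it is orthonormal for the associated inner product $h$. As $\SU(3)$ is transitive on $S^5$, any unit vector can be taken as $e_6$. The subgroup $\SU(2)$ fixing $e_5$ and $e_6$ preserves $\alpha,\beta,\gamma$ and is transitive on the unit sphere of $\langle e_1,\ldots,e_4\rangle$.

The structure is {\it coupled} if $d\omega=c\sigma$ for some real $c\neq0$. The substitution $e^i\mapsto-ce^i$ multiplies $h$ by $c^2$ and gives a structure with $d\omega=-\sigma$.

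We describe a Lie algebra by the list $(de^1,\ldots,de^6)$. When $\n$ is nilpotent, the Ricci tensor of $h$ in an orthonormal basis is (see \cite[7.38]{Be})
\begin{equation}\label{ricci}
\Ric(e_a,e_b)=\frac12\,h(de^a,de^b)-\frac12\sum_{k}h(i_{e_a}de^k,i_{e_b}de^k),
\end{equation}
where the forms $e^{ij}$, $i<j$, are orthonormal. The inner product $h$ is a {\it nilsoliton} if its Ricci operator is the sum of a multiple of the identity and a derivation of $\n$ \cite{La}. This condition is invariant under rescaling.

\section{The sign of the scalar curvature on compact manifolds}\label{sectcompact}

Recall Myers' theorem \cite{My}: if the Ricci curvature of a complete connected Riemannian manifold is bounded below by a positive constant, then its universal covering is compact. This is the only global result needed for the following

\begin{teo}[{\cite[Theorem 3.2]{FR}}]\label{main}
If $\f$ is an Einstein locally conformal calibrated $G_2$-structure on a compact 7-manifold $M$, then $\Scal(g_\f)\leq0$. When $M$ is connected, $\Scal(g_\f)$ vanishes identically or is a negative constant.
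\end{teo}

\begin{proof}
The scalar curvature of an Einstein metric is constant on each component, so we may assume that $M$ is connected and we only have to exclude that this constant is positive. Suppose that it is. By Myers' theorem the universal covering $\widetilde M$ is compact. Pull $\f$ back to $\widetilde M$, where the closed form $\tu$ equals $df$ for some smooth function $f$. At a minimum point $p$ of $f$ we have
$$
\tu(p)=0,\qquad \delta\tu(p)=-{\rm tr}({\rm Hess}_p f)\leq0 .
$$
Hence $\Scal(g_\f)(p)\leq0$ by \eqref{zeros}, a contradiction.
\end{proof}

The homogeneous case \cite[Corollary 3.3]{FR} follows.

\begin{corol}
An invariant Einstein locally conformal calibrated $G_2$-structure on a compact homogeneous 7-manifold is parallel, and its metric is flat.
\end{corol}

\begin{proof}
By Theorem \ref{main}, $\Ric(g_\f)\leq0$. On a compact manifold this forces all Killing vector fields to be parallel \cite[1.84]{Be}. The Killing fields $X$ generated by the transitive action span every tangent space, so $g_\f$ is flat. They also satisfy $\nabla_X\f=\mathcal L_X\f=0$, so $\f$ is parallel.
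\end{proof}

\begin{remark}
The proof of Theorem \ref{main} shows, more generally, that a $G_2$-structure with $\tau_0=0$ and $d\tu=0$ on a compact manifold cannot have positive Ricci curvature. Non-negative Ricci curvature and positive scalar curvature can occur together. Indeed, the nearly K\"ahler structure of $S^6$ has $d\omega=3\sigma$, so the form $\f=\omega\W dt+\sigma$, which induces the product metric on $S^6\times S^1$, satisfies $d\f=-3\,dt\W\f$.
\end{remark}

\begin{remark}\label{remspin}
A reader who prefers not to quote Bryant's formula can prove \eqref{zeros} as follows. The method, which computes the scalar curvature from the spinor of the structure, is in the spirit of \cite{FI,ACFH}.

By the linear algebra in \cite[Section 2]{ACFH}, $\f$ determines a real unit spinor $\eta$ such that Clifford multiplication by $\f$ has eigenvalue $7$ on $\eta$ and $-1$ on $\eta^\perp$. Thus, for every spinor $\zeta$,
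$$
\f\cdot\zeta=8\langle\zeta,\eta\rangle\eta-\zeta,\qquad
(\nabla_X\f)\cdot\zeta=8\langle\zeta,\nabla_X\eta\rangle\eta+8\langle\zeta,\eta\rangle\nabla_X\eta .
$$
Vectors act skew-symmetrically, with $X\cdot X=-|X|^2$, and $2\,\xi\W\rho=\xi\cdot\rho-\rho\cdot\xi$ for a 1-form $\xi$ and a 3-form $\rho$. Writing $d\f=\sum_i e^i\W\nabla_{e_i}\f$ and $D=\sum_ie_i\cdot\nabla_{e_i}$ in an orthonormal frame, we get
$$
d\f\cdot\eta=4D\eta+4\langle D\eta,\eta\rangle\eta,\qquad (\tu\W\f)\cdot\eta=4\,\tu\cdot\eta .
$$
As $\tu\cdot\eta\perp\eta$, the equation $d\f=3\tu\W\f$ gives first $\langle D\eta,\eta\rangle=0$ and then $D\eta=3\,\tu\cdot\eta$. Hence the 1-form $X\mapsto\langle X\cdot D\eta,\eta\rangle$ equals $-3\tu$, and its divergence is
$$
\langle D^2\eta,\eta\rangle-|D\eta|^2=3\,\delta\tu .
$$
Since $|\eta|=1$, the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\Scal(g_\f)$ yields $\langle D^2\eta,\eta\rangle=|\nabla\eta|^2+\frac14\Scal(g_\f)$. Therefore
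$$
\Scal(g_\f)=12\,\delta\tu+36|\tu|^2-4|\nabla\eta|^2,
$$
which implies \eqref{zeros}.
\end{remark}

\section{Coupled $\SU(3)$-structures on nilpotent Lie algebras}\label{sectnil}

This section is independent of the previous one. We use repeatedly that a nonzero nilpotent Lie algebra has nonzero centre, and that a basis vector $e_k$ is central exactly when $e^k$ does not occur in any $de^j$.

\begin{prop}\label{normal}
An $\SU(3)$-structure with $d\omega=-\sigma$ on a six-dimensional nilpotent Lie algebra $\n$ has an adapted basis in which the structure equations are
\begin{equation}\label{family}
\left(0,\,0,\,0,\,te^{13},\,e^{14}+e^{23},\,e^{13}-e^{24}-te^{15}\right)
\end{equation}
for some $t\in\R$. Conversely, for every $t$ these equations define a nilpotent Lie algebra on which the forms \eqref{adapted} satisfy $d\omega=-\sigma$.
\end{prop}

\begin{proof}
In an adapted basis, the condition $d\omega=-\sigma$ reads
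\begin{equation}\label{coupled}
d\alpha=(de^6-\beta)\W e^5-(de^5-\gamma)\W e^6 .
\end{equation}
Choose $e_6$ in the centre. Contracting \eqref{coupled} with $e_6$ gives $de^5=\gamma$. A nonzero central vector $X$ of $\n/\langle e_6\rangle$ then satisfies $i_X\gamma=0$, so it is a multiple of the class of $e_5$. Hence $de^1,\ldots,de^4\in\Lambda^2V$, where $V=\langle e^1,\ldots,e^4\rangle$. In particular $d\alpha\in\Lambda^3V$, and both sides of \eqref{coupled} must vanish. We obtain
$$
d\alpha=d\gamma=0,\qquad de^5=\gamma,\qquad de^6=\beta+\xi\W e^5\quad\mbox{for some }\xi\in V .
$$

Consider now $\m=\n/\langle e_5,e_6\rangle$, whose dual is $V$. Acting by $\SU(2)$, we may assume that $e_4$ is central in $\m$. If $\m$ is not abelian, we take $e_4$ in the last nonzero term of the descending central series, so that also $e_4\in[\m,\m]$. Contracting $d\alpha=0$ and $d\gamma=0$ with $e_4$ gives $de^3=0$ and $de^1=0$. Thus all brackets in $\m/\langle e_4\rangle$ are multiples of $e_2$. Since the adjoint operators are nilpotent, $e_2$ is central in this quotient, and so $de^2=se^{13}$ for some $s\in\R$. The equations $d\alpha=d\gamma=0$ now become
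$$
e^3\W de^4=e^1\W de^4=0,
$$
whence $de^4=te^{13}$ for some $t\in\R$. Then $[\m,\m]$ is spanned by $se_2+te_4$, and $s=0$ by the choice of $e_4$.

It remains to find $\xi$. We have $d\beta=-te^{123}=-te^1\W\gamma$, so
$$
0=d(de^6)=-(te^1+\xi)\W\gamma+d\xi\W e^5 .
$$
The first summand lies in $\Lambda^3V$ and therefore vanishes. As $\gamma$ is non-degenerate on $\m$, this gives $\xi=-te^1$ and proves \eqref{family}.

Conversely, \eqref{family} implies $d\alpha=d\gamma=0$ and $d\beta=-te^1\W\gamma$. It follows that $d^2=0$ and that \eqref{coupled} holds. The Lie algebra is nilpotent because each $de^k$ involves only $e^1,\ldots,e^{k-1}$.
\end{proof}

From this normal form we deduce the

\begin{teo}[{\cite[Theorem 4.1]{FR}}]
Up to isomorphism, exactly two six-dimensional nilpotent Lie algebras carry a coupled $\SU(3)$-structure, namely
\begin{align*}
\n_9&=(0,0,0,e^{12},e^{14}-e^{23},e^{15}+e^{34}),\\
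\n_{28}&=(0,0,0,0,e^{13}-e^{24},e^{14}+e^{23}).
\end{align*}
The inner product of a coupled structure is always a nilsoliton on $\n_{28}$, and never on $\n_9$.
\end{teo}

\begin{proof}
After rescaling we have $d\omega=-\sigma$, so by Proposition \ref{normal} it is enough to examine \eqref{family}.

If $t=0$, exchanging $e^5$ and $e^6$ gives the equations of $\n_{28}$. By \eqref{ricci}, the Ricci operator is
$$
{\rm diag}(-1,-1,-1,-1,1,1)=-3I+{\rm diag}(2,2,2,2,4,4),
$$
and the last summand is a derivation.

If $t\neq0$, the basis
$$
(f^1,\ldots,f^6)=(te^1,\ e^3,\ te^2,\ e^4,\ te^5,\ e^4-te^6)
$$
satisfies $df^1=df^2=df^3=0$, $df^4=f^{12}$, $df^5=f^{14}-f^{23}$ and $df^6=f^{15}+f^{34}$, which are the equations of $\n_9$. From $de^5=\gamma$ and $i_{e_5}de^6=te^1$ we see that the centre is $\langle e_6\rangle$. Derivations preserve the centre, so if $h$ were a nilsoliton, $e_6$ would be an eigenvector of the Ricci operator. However, \eqref{ricci} gives
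$$
\Ric(e_6,e_4)=\frac12\,h(de^6,de^4)=\frac t2\neq0,
$$
and so $h$ is not a nilsoliton.
\end{proof}

\end{document}
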